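\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{facts}[theorem]{Some facts}
\newtheorem*{problem}{Problem}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ck}{\bar{\mathbf{k}}}
\newcommand{\Dan}{\mathfrak{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
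\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pgoth}{\mathfrak{p}}

\begin{document}

\title[Equations for surfaces with trivial Makar-Limanov invariant]
{Equations for affine surfaces\\ with trivial Makar-Limanov invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all two-dimensional affine $\bk$-domains $R$ with $\ML(R)=\bk$, for every field $\bk$, perfect or not. {\it The normal ones are the algebras $\bk[x_0,\dots,x_{n+1}]\subset\bk(x_0,x_1)$ defined by a recurrence $(x_{i-1}-a_i)(x_{i+1}-b_i)=P_i(x_i)$, subject to explicit inequalities on the multiplicities of the roots of the $P_i$.} The others have finite codimension in such an algebra, defined over a finite extension of $\bk$. We deduce that the characterizations of the surfaces $XY=P(Z)$ due to Bandman, Makar-Limanov, Daigle and Kolhatkar hold in every characteristic. We also find the normal surfaces of the class whose canonical class is torsion, and show that over an infinite field the smooth ones embed in $\mathbb A^4$.
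\end{abstract}
\maketitle

\section{Introduction}

We use the form of the Makar-Limanov invariant that is suited to all characteristics.

\begin{definition}
An \emph{exponential map} on a domain $R$ is a ring homomorphism $\varepsilon=\varepsilon_T:R\to R[T]$ such that $\varepsilon_0=\mathrm{id}$ and $\varepsilon_U\circ\varepsilon_T=\varepsilon_{T+U}$, where $\varepsilon_U(T)=T$. Put
\[
R^\varepsilon=\{r\in R\mid \varepsilon(r)=r\},\qquad \ML(R)=\bigcap_\varepsilon R^\varepsilon .
\]
When $\Q\subset R$, the rings $R^\varepsilon$ are the kernels of the locally nilpotent derivations of $R$.
\end{definition}

\begin{definition}
For a field $\bk$, we write $R\in\Dan(\bk)$ if the $\bk$-algebra $R$ has a presentation $\bk[X,Y,Z]/(XY-P(Z))$ with $\deg P\ge1$.
\end{definition}

Let $R$ be a two-dimensional affine $\bk$-domain with $\ML(R)=\bk$. Suppose first that $\bk$ has characteristic zero and that $R$ is smooth. Daigle \cite{Da} proved that $R\in\Dan(\bk)$ as soon as $R$ is a complete intersection or has trivial canonical sheaf, and applied this to localizations of polynomial rings. His proof reduces to the case $\bk=\C$, due to Bandman and Makar-Limanov \cite{BML}. Still in characteristic zero, Kolhatkar \cite{Ko} showed that $\Spec R$ always has finitely many singular points, and Daigle and Kolhatkar \cite{DK} removed the smoothness hypothesis from Daigle's theorem. These results are cases of the following problem, stated in \cite{Ko} for characteristic zero.

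\begin{problem}
\it Given a field $\bk$, find all two-dimensional affine $\bk$-domains $R$ such that $\ML(R)=\bk$.
\end{problem}

Theorem~\ref{main} gives the complete list, with no hypothesis on the field, the singularities or the canonical class. The single equation $XY=P(Z)$ is replaced by a chain of $n$ such equations, and $\Dan(\bk)$ is the case $n\le1$. Different chains may define isomorphic algebras; we do not determine when this happens.

Section~3 extends the theorem of Daigle and Kolhatkar to all fields, and then from trivial to torsion canonical class. Section~4 shows that a smooth $R$ over an infinite field is generated by four elements, so that the exact number of generators is always known in that case. Section~5 treats localizations and contains this statement:
\begin{quote}\it
Let $R$ be any UFD. If $\ML(R)$ is a field $K$ and $\trdeg_KR=2$, then $R\in\Dan(K)$.
\end{quote}
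To our knowledge, Theorems \ref{main}, \ref{torsion} and \ref{four} are new even for $\bk=\C$.

Over $\C$, the normal surfaces in question have a geometric description, by completions whose boundary is a chain of rational curves (Gizatullin \cite{Gi}, Bertin \cite{Be}, Dubouloz \cite{Du1}). Blanc and Dubouloz \cite{BD} study such completions over any field. We do not use them. The closest earlier result to Theorem~\ref{main} is that of Dubouloz \cite{Du2}, who found equations of the same shape for those smooth complex surfaces of the class that have an $\mathbb A^1$-fibration with reduced fibers. Similar equations, with a similar positivity condition, occur in the work of Christophersen \cite{Ch} and Stevens \cite{St} on deformations of cyclic quotient singularities (see also \cite{NP}). They suggested the form of our statement.

\begin{conventions}
Throughout, $\bk$ is an arbitrary field and $\ck$ is an algebraic closure of it. Rings are commutative, ``affine'' means finitely generated as an algebra, and $A^{[n]}$ is a polynomial ring in $n$ variables over $A$. An affine $\bk$-domain of dimension $q$ is a \emph{complete intersection} over $\bk$ if, for some $p$, it has a presentation with $p+q$ generators and $p$ relations. For nonzero $f,g\in\bk[x]$ we put $\deg(f/g)=\deg f-\deg g$.
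\end{conventions}

\section{Chains of equations}

\begin{definition}
A \emph{chain} of length $n\ge0$ over $\bk$ is a sequence of triples $(P_i,a_i,b_i)_{1\le i\le n}$, where $a_i,b_i\in\bk$ and $P_i\in\bk[Z]$ has degree at least $2$. Starting from algebraically independent $x_0,x_1$, define $x_2,\dots,x_{n+1}\in\bk(x_0,x_1)$ by
\begin{equation}\label{rec}
(x_{i-1}-a_i)(x_{i+1}-b_i)=P_i(x_i)\qquad(1\le i\le n).
\end{equation}
The \emph{algebra of the chain} is the subring $\bk[x_0,\dots,x_{n+1}]$ of $\bk(x_0,x_1)$.
\end{definition}

Any two consecutive $x_i$ generate the field $\bk(x_0,x_1)$. Reading \eqref{rec} backwards therefore gives a \emph{reverse chain} with the same algebra.

\begin{definition}
A \emph{string} of the chain is a sequence $(c_i,\dots,c_j)$ in $\ck$, indexed by an interval with $1\le i\le j\le n$, such that
\[
c_l=a_{l+1}\quad\text{and}\quad c_{l+1}=b_l\qquad(i\le l<j).
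\]
(There is no condition when $i=j$.) Let $w_l\ge0$ be the order of vanishing of $P_l$ at $c_l$. The \emph{determinant} of the string is that of the tridiagonal matrix with diagonal $w_i,\dots,w_j$ and entries $-1$ next to the diagonal. The chain is \emph{admissible} if all its strings have determinant $\ge0$.
\end{definition}

Only strings with $i<j$ impose a condition, and there are at most $\binom n2$ of them. A chain is admissible if and only if its reverse is.

\begin{example}
Chains of length at most $1$ are admissible, and their algebras are exactly the members of $\Dan(\bk)$. A chain of length $2$ is admissible if and only if $P_1(a_2)=P_2(b_1)=0$. The chain
\[
x_0x_2=x_1^2,\qquad x_1x_3=x_2(x_2-1),\qquad x_2x_4=x_3^2
\]
is admissible, and its string $(0,0,0)$ has determinant $0$. Its algebra is the subring of $\bk[X,Y,Z]/(XY-Z^2+1)$ generated by $X^2$, $XZ$, $Z^2$, $YZ$, $Y^2$.
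\end{example}

\begin{theorem}\label{main}
Let $R$ be a domain of transcendence degree $2$ over a field $\bk$.
\begin{enumerate}
\item[(a)] $R$ is normal with $\ML(R)=\bk$ if and only if it is isomorphic to the algebra of an admissible chain over $\bk$.
\item[(b)] $R$ is affine with $\ML(R)=\bk$ if and only if, up to isomorphism, it is a $\bk$-subalgebra of finite codimension in the algebra of an admissible chain over a finite extension $\bk'$ of $\bk$, and $R\cap\bk'=\bk$.
\end{enumerate}
\end{theorem}

Finite generation is part of the conclusion in (a). It has to be assumed in (b), as the ring $\Q+(x,y)\bar\Q[x,y]$ shows. The proof occupies the rest of this section. Its main steps are Proposition~\ref{frame}, which computes a semigroup of leading terms by Riemann--Roch, and Proposition~\ref{slope}, which extracts the equations from that semigroup one at a time.

\begin{facts}\label{facts}
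For (a) see \cite[\S2]{CML}, and for (b) see \cite[\S2]{AEH}.
\begin{enumerate}
\item[(a)] Let $\varepsilon$ be an exponential map on a domain $R$, with $A=R^\varepsilon\ne R$ and $K=\Frac A$. Then $K\otimes_AR=K^{[1]}$, and every divisor in $R$ of a nonzero element of $A$ lies in $A$. Hence $K\cap R=A$ and $R^*\subseteq\ML(R)$.
\item[(b)] If $K$ is a field, every normal $K$-subalgebra of $K^{[1]}$ other than $K$ is a $K^{[1]}$.
\item[(c)] Normality is preserved by separable extension of the base field. A function field in one variable with a rational place is separable over its base field, because a regular rational point is a smooth point.
\end{enumerate}
\end{facts}

\begin{lemma}\label{adm}
For a chain of length $n$, the following are equivalent:
\begin{enumerate}
\item[(a)] the chain is admissible;
\item[(b)] $x_l\in\bk[(x_{i-1}-a_i)^{\pm1},x_i]$ whenever $1\le i<l\le n+1$;
\item[(c)] $x_l\in\bk(x_{i-1})[x_i]$ whenever $1\le i<l\le n+1$.
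\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (b) implies (c), and all three hold if $n\le1$. Let $n\ge2$. Each condition passes to the chain obtained by deleting the first triple. By induction we may assume that this shorter chain satisfies all three.

Let $(c_1,\dots,c_j)$ be the longest string with $c_1=a_2$; then $j\ge2$. Let $\Delta_l$ be the determinant of $(c_1,\dots,c_l)$, so that
\[
\Delta_{-1}=0,\qquad\Delta_0=1,\qquad\Delta_l=w_l\Delta_{l-1}-\Delta_{l-2}.
\]
Condition (a) now says that $\Delta_1,\dots,\Delta_j\ge0$. Put $u_0=x_0-a_1$, $u_l=x_l-c_l$ for $1\le l\le j$, and $u_{j+1}=x_{j+1}-b_j$. Then $u_{l-1}u_{l+1}=P_l(x_l)$ for $1\le l\le j$. Let $v$ be the $u_1$-adic valuation of $\bk[u_0,u_1]$. If $l\le j$ and $\Delta_0,\dots,\Delta_{l-1}>0$, induction on $l$ gives
\begin{equation}\label{mono}
u_{l+1}=\eta_l\,u_0^{p_l}u_1^{\Delta_l},
\end{equation}
where $\eta_l$ is a $v$-unit with residue in $\bk^*$. The exponent vectors $(p_l,\Delta_l)$ start with $(1,0),(0,1)$ and obey the same recurrence as $\Delta_l$. So two consecutive ones form a basis of $\Z^2$.

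Assume (a). Then $\Delta_l>0$ for $0\le l<j$, since a first zero would give $\Delta_{l+1}=-\Delta_{l-1}<0$. By \eqref{mono}, $v(u_j)>0$ and $v(x_l)\ge0$ for $l\le j+1$. If $j<n$, then $c_j\ne a_{j+1}$ because the string cannot be extended. Hence $v(x_j-a_{j+1})=0$, and (b) for $i=j+1$ gives $v(x_l)\ge0$ for the remaining $l$. Moreover, (b) for $i=2$ shows that every $x_l$ lies in $\bk[u_0^{\pm1},u_1^{\pm1}]$. So $x_l\in\bk[u_0^{\pm1},u_1]$, which proves (b).

Assume (c). Then $v(x_l)\ge0$ for all $l$. If $\Delta_1,\dots,\Delta_j$ are positive we are done, so let $l\ge1$ be the first index with $\Delta_l\le0$. By \eqref{mono}, $\Delta_l=0$. Hence $p_l=\pm1$ and the residue of $x_{l+1}$ is transcendental over $\bk$. If $l<j$, this gives
\[
0=v(P_{l+1}(x_{l+1}))=v(u_l)+v(u_{l+2})>0,
\]
which is absurd. So $l=j$ and (a) holds.
\end{proof}

\begin{definition}
Let $x,t$ be algebraically independent over $\bk$. If $f\in\bk(x)[t]$ is nonzero with leading term $c(x)t^i$, put
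\[
\nu(f)=\nu_{x,t}(f)=(i,\deg c)\in\Z^2 .
\]
For a subspace $W$, we write $\nu(W)$ for $\nu(W\setminus\{0\})$. A ring $R$ with $\bk[x]\subseteq R\subseteq\bk(x)[t]$ \emph{has slope $\kappa\in\Q$} with respect to $(x,t)$ if $\nu(R)$ is equal to
\[
S_\kappa=\{(i,j)\in\Z^2\mid i\ge0,\ j+\kappa i\ge0\}.
\]
\end{definition}

With the lexicographic order on $\Z^2$, the function $-\nu$ extends to a valuation of $\bk(x,t)$ with residue field $\bk$. Hence a subspace $W$ has finite dimension if and only if $\nu(W)$ is finite, and then $\dim W=|\nu(W)|$. Since $S_\kappa$ is well ordered, repeated cancellation of leading terms gives:
\begin{equation}\label{span}
\text{\it If $R$ has slope $\kappa$, a subspace $V\subseteq R$ with $\nu(V)=S_\kappa$ is $R$.}
\end{equation}

\begin{definition}
A \emph{frame} over $\bk$ is a quadruple $(x,t;y,s)$ such that $\bk(x,t)=\bk(y,s)$ is a field $L$ of transcendence degree $2$ and
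\[
y\in\bk(x)[t]\setminus\bk(x),\qquad x\in\bk(y)[s]\setminus\bk(y).
\]
The \emph{ring of the frame} is $\bk(x)[t]\cap\bk(y)[s]$.
\end{definition}

\begin{proposition}\label{frame}
Let $R$ be the ring of a frame $(x,t;y,s)$ and write $\nu_{x,t}(y)=(d,-e)$. Then $R$ is the integral closure of $\bk[x,y]$ in $L$, and $R$ has slope $e/d$ with respect to $(x,t)$.
\end{proposition}

\begin{proof}
We have $d=[L:\bk(x,y)]=\deg_sx$. The rings $\bk(x)[t]$ and $\bk(y)[s]$ are the integral closures in $L$ of $\bk(x)[y]$ and $\bk(y)[x]$. So $f\in L$ lies in $R$ if and only if its characteristic polynomial over $\bk(x,y)$ has coefficients in $\bk(x)[y]\cap\bk(y)[x]=\bk[x,y]$. This proves the first assertion.

The values of $\nu$ on $\bk(x,y)^*$ form the group generated by $(0,1)$ and $(d,-e)$, which has index $d$ in $\Z^2$. By the fundamental inequality of valuation theory, $-\nu$ is the only extension to $L$ of its restriction to $\bk(x,y)$. Hence the norm $N:L\to\bk(x,y)$ satisfies $\nu(Nf)=d\,\nu(f)$.

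Let $0\ne f\in R$ and $\nu(f)=(i,j)$. If $x^\alpha y^\beta$ is the monomial of $Nf\in\bk[x,y]$ with the largest value, then $\beta=i$ and $\alpha=dj+ei$. In particular $\deg_yNf=\deg_tf$, and by symmetry $\deg_xNf=\deg_sf$. Therefore
\begin{equation}\label{ineq}
0\le dj+ei\le\deg_sf .
\end{equation}
Thus $\nu(R)\subseteq S_{e/d}$, and the space
\[
W=\{f\in R\mid\deg_tf\le d,\ \deg_sf\le d\}
\]
has finite dimension. We claim that $\dim W\ge d+3$.

Blow up $\PP^2_{\ck}$ to get a smooth projective surface $\Sigma$, with function field $\ck\otimes_\bk L$, on which $x$ and $y$ are morphisms to $\PP^1$. Let $F$ and $G$ be their polar divisors. Then $F^2=G^2=0$ and $F\cdot G=d$. The generic fibers of $x$ and $y$ are projective lines with coordinates $t$ and $s$, so $K_\Sigma\cdot F=K_\Sigma\cdot G=-2$. As $F$ is nef and $(K_\Sigma-F-G)\cdot F<0$, we have $h^2(F+G)=h^0(K_\Sigma-F-G)=0$. Riemann--Roch gives
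\[
h^0(F+G)\ge1+\tfrac12(F+G)\cdot(F+G-K_\Sigma)=d+3 .
\]
Restriction to the two generic fibers shows that an element of $H^0(F+G)$ has degree $\le d$ both in $\ck(x)[t]$ and in $\ck(y)[s]$. Since $\ck\otimes_\bk-$ commutes with intersections of subspaces, $H^0(F+G)\subseteq\ck\otimes_\bk W$. The claim follows.

By \eqref{ineq} for the frame $(y,s;x,t)$, at most two elements of $\nu_{y,s}(W)$ have first coordinate $d$. So $W'=\{f\in W\mid\deg_sf<d\}$ has dimension at least $d+1$. On the other hand, \eqref{ineq} gives
\[
\nu(W')\subseteq\{(i,-\lfloor ei/d\rfloor)\mid0\le i\le d\}.
\]
The right side has $d+1$ elements, so equality holds. These elements and $\nu(x)=(0,1)$ generate $S_{e/d}$.
\end{proof}

\begin{proposition}\label{slope}
Let $R$ have slope $\kappa$ with respect to $(x,t)$, and let $z\in R$ satisfy $\nu(z)=(1,-\lfloor\kappa\rfloor)$. Then $R$ is the algebra of an admissible chain with $x_0=x$, $x_1=z$ and all $b_i=0$. This chain has length $0$ if $\kappa\in\Z$. If $\kappa-\lfloor\kappa\rfloor=1/d$ with $d\in\Z$, it has length $1$ and $\deg P_1=d$.
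\end{proposition}

\begin{proof}
We use induction on the denominator $d$ of $\kappa$. Replacing $t$ by $z$ replaces $\kappa$ by $\kappa-\lfloor\kappa\rfloor$. So we may assume that $t=z\in R$ and $\kappa=e/d$ with $0\le e<d$. If $e=0$ then $R=\bk[x,t]$ by \eqref{span}. Suppose that $e>0$.

The coefficients of $t^i$ in the elements of $R$ of degree $\le i$ form a $\bk[x]$-submodule of $\bk(x)$. It contains $1$ and, by Euclidean division, is generated by any nonzero element of least degree. So it equals $h_i^{-1}\bk[x]$, where $h_i\in\bk[x]$ is monic of degree $\lfloor\kappa i\rfloor$. Since $R$ is a ring, $h_ih_j\mid h_{i+j}$. Comparing degrees gives $h_{di}=h_d^i$, and hence
\[
h_i^d\mid h_d^i\qquad(i\ge0).
\]
Taking $i=d-1$, we see that $h_d/h_{d-1}$ is a polynomial divisible by every irreducible factor of $h_d$. Its degree is $e-(e-1)=1$. So $h_d$ is a power of $u=x-a$ for some $a\in\bk$, and
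\begin{equation}\label{hi}
h_i=u^{\lfloor\kappa i\rfloor}\qquad(i\ge0).
\end{equation}
If $f\in R$ has leading term $ct^i$, then $h_i(f-ct^i)$ lies in $R$ and has smaller degree in $t$. By induction on that degree, $R\subseteq\bk[u^{\pm1},t]$.

Put $R'=R\cap\bk[t,u^{-1}]$ and $\nu'=\nu_{t,u^{-1}}$. Since $\bk[u,t]\subseteq R$, we have $R=R'+u\bk[u,t]$, and so $R=R'[x]$. We claim:
\begin{equation}\label{newslope}
\text{\it $R'$ has slope $-1/\kappa$ with respect to $(t,u^{-1})$.}
\end{equation}

Let $f\in R'$ with $\nu'(f)=(l,i)$. We first show that $l\le\kappa i$. This is clear if $l=0$. Otherwise $g=u^lf$ belongs to $\bk[u,t]$ and has degree $i$ modulo $u$. As $u$ is nilpotent in $\bk[u,t]/(g,u^l)$, this ring is generated as a $\bk[u]$-module by the powers $t^r$ with $0\le r<i$. So the ideal $(g,u^l)$ contains a polynomial $G$ that is monic of degree $i$ in $t$. Now $u^{-l}G\in\bk[u,t]f+\bk[u,t]\subseteq R$ and $\nu(u^{-l}G)=(i,-l)$. Hence $l\le\kappa i$.

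Conversely, let $l\ge0$ and $i=\lceil l/\kappa\rceil$. Since $\kappa<1$, we have $\lfloor\kappa i\rfloor=l$. By \eqref{hi} some $f\in R$ has leading term $u^{-l}t^i$. After deleting the monomials with a positive power of $u$, we have $f\in R'$. Write $\nu'(f)=(l',i')$. Then $l\le l'$ and $i'\le i$, so the previous paragraph gives
\[
l\le l'\le\kappa i'\le\kappa i<l+1 .
\]
Thus $l'=l$ and $i'=i$. Multiplying $f$ by powers of $t$ completes the proof of \eqref{newslope}.

By \eqref{newslope} and $\bk[t]\subseteq R'$, there is an element $x_2=P_1(t)/u$ of $R'$ with $P_1\in\bk[Z]$ of degree $\lceil d/e\rceil\ge2$. The denominator of $-1/\kappa$ is $e<d$. By induction, $R'=\bk[x_1,\dots,x_{n+1}]$ is the algebra of an admissible chain starting with $x_1=t$ and $x_2$, of length $0$ if $e=1$. Prefixing the equation $(x_0-a)x_2=P_1(x_1)$ gives a chain with algebra $R$. It is admissible by Lemma~\ref{adm}(c), because $R\subseteq\bk(x_0)[x_1]$.
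\end{proof}

\begin{lemma}\label{ends}
The algebra of an admissible chain is the ring of the frame $(x_0,x_1;x_{n+1},x_n)$. Writing $\nu_{x_0,x_1}(x_i)=(d_i,-e_i)$, we have
\[
0=d_0<d_1<\dots<d_{n+1},\qquad d_1=1,\qquad d_ie_{i+1}-d_{i+1}e_i=1 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{adm} for the chain and its reverse, every $x_i$ lies in $\bk(x_0)[x_1]\cap\bk(x_{n+1})[x_n]$. So we have a frame, whose ring contains the algebra. The numerical assertions follow by induction from $\nu(x_0)=(0,1)$, $\nu(x_1)=(1,0)$ and
\[
\nu(x_{i+1})=(\deg P_i)\,\nu(x_i)-\nu(x_{i-1}).
\]
They show that the $\nu(x_i)$ subdivide the cone spanned by $\nu(x_0)$ and $\nu(x_{n+1})$ into cones spanned by bases of $\Z^2$. So the $\nu(x_i)$ generate $S_\kappa$, where $\kappa=e_{n+1}/d_{n+1}$. Now apply Proposition~\ref{frame} and \eqref{span}.
\end{proof}

\begin{lemma}\label{exist}
Let $R$ be a domain with $\ML(R)=\bk$ and $\trdeg_\bk R=2$. Let $\bk'$ be the algebraic closure of $\bk$ in $L=\Frac R$. Then the normalization $B$ of $R$ is the ring of a frame over $\bk'$. If $R$ is affine, then $[\bk':\bk]$ and $\dim_\bk B/R$ are finite.
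\end{lemma}

\begin{proof}
By \ref{facts}(a), the invariants of a nontrivial exponential map have transcendence degree $1$ over $\bk$. So there are two distinct such rings of invariants $A_1,A_2$. Write $K_i=\Frac A_i$ and $K_i\otimes_{A_i}R=K_i[t_i]$. The fields $K_1,K_2$ are distinct and algebraically closed in $L$, so $K_1\cap K_2=\bk'$.

The ring $B_1=K_1\cap K_2[t_2]$ is normal and contains $A_1$. The valuation $-\deg_{t_2}$ of $L$ has residue field $K_2$ and is nontrivial on $K_1$. The residue field of its restriction to $K_1$ is algebraic over $\bk'$ and contained in $K_2$, so it is $\bk'$. Hence $B_1$ has a $\bk'$-basis with exactly one element of each degree in
\[
H=\{\deg_{t_2}f\mid0\ne f\in B_1\}.
\]
The monoid $H\subseteq\mathbb N$ is finitely generated, so $B_1$ is affine over $\bk'$. By \ref{facts}(c), $K_1/\bk'$ is separable, and by symmetry so is $K_2/\bk'$.

The basis just described shows that $K_2\otimes_{\bk'}B_1$ embeds in $K_2[t_2]$, and that $H$ is also the set of degrees of the image. By \ref{facts}(b,c) the image is a $K_2^{[1]}$. So $H$ has one generator, and $B_1=\bk'[x]$ for some $x$. Likewise $K_2\cap K_1[t_1]=\bk'[y]$. Thus $(x,t_1;y,t_2)$ is a frame over $\bk'$, and its ring contains $R$. Choose $f\in A_1\setminus\bk'$ and $g\in A_2\setminus\bk'$. By Proposition~\ref{frame} the ring of the frame is normal and integral over $\bk'[x,y]$, hence over $\bk[f,g]\subseteq R$. So it is $B$.

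If $R$ is affine, then $\bk'/\bk$ is finite and $B/R$ is a finite $\bk[f,g]$-module. As $B\subseteq K_1[t_1]=\bk(f)\otimes_{\bk[f]}R$, this module is killed by a nonzero element of $\bk[f]$. It is also killed by a nonzero element of $\bk[g]$, so it has finite dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\ML(R)=\bk$. By Lemma~\ref{exist} and Propositions \ref{frame} and \ref{slope}, the normalization of $R$ is the algebra of an admissible chain over $\bk'$. The ring $R\cap\bk'$ is a field, so it equals $\bk$ by \ref{facts}(a). In particular $\bk'=\bk$ if $R$ is normal. With the last assertion of Lemma~\ref{exist}, this proves ``only if'' in (a) and (b).

Conversely, let $B$ be the algebra of an admissible chain over a finite extension $\bk'$ of $\bk$. It is normal by Lemma~\ref{ends}. Let $R\subseteq B$ be a $\bk$-subalgebra of finite codimension with $R\cap\bk'=\bk$; this includes the case $\bk'=\bk$, $R=B$. Then $R$ is affine by the Artin--Tate lemma. The annihilator of the $R$-module $B/R$ has finite codimension in $B$, so $hB\subseteq R$ for some nonzero $h\in\bk'[x_0]$. Choose a nonzero $q\in\bk'[x_0]$ with $qx_l\in\bk'[x_0,x_1]$ for all $l$.

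The exponential map $x_1\mapsto x_1+hqT$ of $\bk'(x_0)[x_1]$ sends each $x_l$ into $x_l+hB[T]$. So it sends each $r\in B$ into $r+hB[T]$. It therefore restricts to $R$, with invariants $R\cap\bk'(x_0)$. The reverse chain gives an exponential map with invariants $R\cap\bk'(x_{n+1})$. Since $x_0$ and $x_{n+1}$ are algebraically independent, $\ML(R)=R\cap\bk'=\bk$.
\end{proof}

\section{On a result of Daigle and Kolhatkar}

We write $\omega_R$ for the dualizing module of a two-dimensional affine $\bk$-domain $R$, and use its standard properties (cf.\ \cite[Ch.~21]{Ei}, \cite[III.7]{Ha}). One has $\omega_R\cong\Hom_A(R,A)$ for every Noether normalization $A=\bk^{[2]}\subseteq R$. If $R$ is a complete intersection, then $\omega_R\cong R$. On the smooth locus, $\omega_R$ is $\bigwedge^2\Omega_{R/\bk}$. If $R$ is normal, then $\omega_R$ is reflexive of rank one, and its divisor class is the \emph{canonical class}.

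In characteristic zero the next theorem is due to Daigle \cite{Da} for smooth $R$, and essentially to Daigle and Kolhatkar \cite{DK,Ko} in general.

\begin{theorem}\label{trivial}
Let $\bk$ be any field. For a two-dimensional affine $\bk$-domain $R$ with $\ML(R)=\bk$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $R\in\Dan(\bk)$;
\item[(b)] $R$ is a quotient of $\bk^{[3]}$;
\item[(c)] $R$ is a complete intersection;
\item[(d)] $\omega_R\cong R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{torsion}
Let $m\ge1$ be an integer, which may be divisible by the characteristic of $\bk$. For a $\bk$-algebra $R$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $R$ is a normal domain, $\trdeg_\bk R=2$, $\ML(R)=\bk$, and the canonical class of $R$ has order $m$;
\item[(b)] $R$ is isomorphic to the part of degree $0$ of a $\Z/m\Z$-graded algebra $\bk[X,Y,Z]/(XY-P(Z))$, where $\deg P\ge1$ and each of $X,Y,Z$ is homogeneous of a degree that generates $\Z/m\Z$.
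\end{enumerate}
\end{theorem}

Over $\C$, descriptions of this kind are known when the whole divisor class group is finite; see \cite{MM}, \cite{DR}, \cite{Du2} and \cite[\S3]{FKZ}. Both theorems rest on the following computation.

\begin{remark}\label{jac}
Let $R$ be a normal domain that is finite over $\bk[x,y]=\bk^{[2]}$, with $R[1/x]=\bk[x^{\pm1},t]$ and $R[1/y]=\bk[y^{\pm1},s]$. Define $J$ by $ds\wedge dy=J\,dx\wedge dt$. The two smooth charts cover all but finitely many points of $\Spec R$, and their groups of units are $\bk^*x^\Z$ and $\bk^*y^\Z$. Hence, for $h\in\Z$,
\begin{equation}\label{crit}
\text{\it $h$ kills the canonical class}\iff J^h\in\bk^*x^\Z y^\Z .
\end{equation}

Now let $R$ be the algebra of an admissible chain of length $n\ge1$. Translating $x_0$ and $x_{n+1}$, we may assume that $a_1=b_n=0$. By \ref{adm}, \ref{frame} and \ref{ends}, the above applies to $(x,t;y,s)=(x_0,x_1;x_{n+1},x_n)$. Logarithmic differentiation of \eqref{rec} gives
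\[
\frac{dx_{i-1}\wedge dx_i}{x_{i-1}-a_i}=\frac{dx_i\wedge dx_{i+1}}{x_{i+1}-b_i}.
\]
Therefore
\begin{equation}\label{degJ}
J=\prod_{i=1}^n\frac{x_{i+1}-b_i}{x_{i-1}-a_i},\qquad\deg_tJ=d_{n+1}+d_n-1 .
\end{equation}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{trivial}]
Each of (a), (b), (c) implies the next condition. Assume (d). Let $B$ be the normalization of $R$, and let $A\subseteq R$ be a Noether normalization. By Lemma~\ref{exist}, $B/R$ has finite length, so $\Ext^i_A(B/R,A)=0$ for $i=0,1$. Thus $\omega_R\cong\Hom_A(B,A)$ is a $B$-module, and $B\subseteq\End_R(\omega_R)=R$.

So $R$ is normal, and is the algebra of an admissible chain over $\bk$. We may assume that its length $n$ is positive. By \eqref{crit} and \eqref{degJ}, $d_{n+1}$ divides $d_n-1$. As $1=d_1<\dots<d_{n+1}$, this forces $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
Let $D$ be a graded algebra as in (b), except that the degree of $Z$ is arbitrary. We show that $D_0$ is normal, that $\ML(D_0)=\bk$, and that
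\begin{equation}\label{order}
\text{\it the canonical class of $D_0$ has the same order as $\deg Z$.}
\end{equation}
Choose $\gamma,\delta\ge0$ so that $t=ZX^\gamma$ and $s=ZY^\delta$ have degree $0$, and put $x=X^m$, $y=Y^m$. The ring $D_0=D\cap\Frac D_0$ is normal and finite over $\bk[x,y]$. Also $D_0[1/x]=\bk[x^{\pm1},t]$ and $D_0[1/y]=\bk[y^{\pm1},s]$. So $D_0$ is the ring of the frame $(x,t;y,s)$, and $\ML(D_0)=\bk$ by \ref{frame}, \ref{slope} and \ref{main}. In characteristic zero,
\[
\frac{ds}s\wedge\frac{dy}y=m\frac{dZ}Z\wedge\frac{dY}Y=m\frac{dX}X\wedge\frac{dZ}Z=\frac{dx}x\wedge\frac{dt}t,
\]
so $xt\,\partial(s,y)/\partial(x,t)=sy$. If the nonzero coefficients of $P$ are replaced by indeterminates, then $s$ and $y$ become Laurent polynomials in $x,t$ over a polynomial ring over $\Z$. The last identity therefore specializes to every characteristic. Thus $J=Y^{m+\delta}X^{-m-\gamma}$. By \eqref{crit}, $h$ kills the canonical class if and only if $m$ divides $h\gamma$ and $h\delta$, which means that $h\deg Z=0$. This proves \eqref{order}, and so (b) implies (a).

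Assume (a). We use the classical cyclic cover attached to the canonical class, constructed directly since it may be inseparable. The case $R=\bk^{[2]}$ is clear, so take the notation of Remark~\ref{jac}, with $d=d_{n+1}$ and $e=e_{n+1}$. Write $J^m=\lambda x^iy^j$ with $\lambda\in\bk^*$, and let $g=\gcd(j,m)$. The element $J^{m/g}y^{-j/g}$ of $L=\bk(x,t)$ has $g$-th power $\lambda x^i$, so it lies in $\bk^*x^\Z$. Since the order is exactly $m$, we get $g=1$.

By \eqref{degJ}, $m(d+d_n-1)=jd$. Hence $d=mN$ for an integer $N$, and $d_n\equiv1\pmod N$. As $d_ne-de_n=1$, it follows that
\begin{equation}\label{cong}
e\equiv1\pmod N .
\end{equation}

Let $X$ be an $m$-th root of $x$, and grade the field $\bk(X,t)=\bigoplus_{h=0}^{m-1}LX^h$ by $\Z/m\Z$. Choose integers $p,q$ with $pj+qm=1$ and put $Y=J^py^qX^{-ip}$. Then $Y$ is homogeneous and $Y^m=\lambda^py$. So $L(Y)=\bk(Y,s)$ has degree $m$ over $L$. Hence it equals $\bk(X,t)$, and $\deg Y$ generates $\Z/m\Z$. By integrality, $Y\in\bk(X)[t]$ and $X\in\bk(Y)[s]$. So $(X,t;Y,s)$ is a frame; let $D$ be its ring.

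The rings $\bk(X)[t]$ and $\bk(Y)[s]$ are graded, with parts of degree zero $\bk(x)[t]$ and $\bk(y)[s]$. Thus $D$ is graded and $D_0=R$. Since $D$ is integral over $R$ and contains $X$ and $t$, we have $D[1/X]=\bk[X^{\pm1},t]$. For $\nu=\nu_{X,t}$ we have $\nu(Y)=(N,-e)$, so $D$ has slope $e/N$.

If $N=1$, then $D=\bk[X,Y]$, and we take $Z=XY$ and $P=Z$. Let $N>1$. The degree of a homogeneous element is the second coordinate of its value under $\nu$, taken modulo $m$. So the nonzero homogeneous components of an element have distinct values, and by \eqref{cong} there is a homogeneous $Z\in D$ with $\nu(Z)=(1,-(e-1)/N)$. Proposition~\ref{slope} gives
\[
D=\bk[X,Y',Z],\qquad(X-a)Y'=P(Z),
\]
where $P$ is a polynomial of degree $N$. Here $D/(X-a)\cong\bk[Y',Z]/(P)$ is not a $\bk^{[1]}$, whereas $D/(X-c)$ is one for every $c\in\bk^*$. So $a=0$. Then $P(Z)$ generates the homogeneous ideal $\bk[Z]\cap XD$ of $\bk[Z]$. Hence $P(Z)$ is homogeneous, and so is $Y'$. Finally $\nu(Y')=(N,-e)$, so $\deg Y'=\deg Y$.

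In both cases $D$ is of the type considered in \eqref{order}. So $\deg Z$ has order $m$, and (b) holds.
\end{proof}

\section{Smooth surfaces}

\begin{theorem}\label{four}
Let $\bk$ be an infinite field and $R$ a smooth two-dimensional affine $\bk$-domain with $\ML(R)=\bk$. The least number of generators of the $\bk$-algebra $R$ is $2$ if $R=\bk^{[2]}$, is $3$ for the other members of $\Dan(\bk)$, and is $4$ in all remaining cases.
\end{theorem}

We first identify the chains that give smooth algebras. A string $(c_i,\dots,c_j)$ is \emph{maximal} if it cannot be extended. This means that $c_i\ne b_{i-1}$ or $i=1$, and that $c_j\ne a_{j+1}$ or $j=n$.

\begin{proposition}\label{smooth}
The algebra $R$ of an admissible chain is smooth over $\bk$ if and only if every maximal string has determinant $0$ or $1$.
\end{proposition}

\begin{proof}
Since $\ck\otimes_\bk R$ is the algebra of the same chain over $\ck$, we may assume that $\bk=\ck$. For $1\le i\le j+1\le n+1$ put $g=(x_i-b_{i-1})(x_j-a_{j+1})$, omitting the first factor if $i=1$ and the second if $j=n$. Lemma~\ref{adm}(b), for the chain and its reverse, gives
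\begin{equation}\label{chart}
R[1/g]=\bk[x_{i-1},\dots,x_{j+1}][1/g].
\end{equation}
For a maximal string $(c_i,\dots,c_j)$, put $u_{i-1}=x_{i-1}-a_i$, $u_l=x_l-c_l$ for $i\le l\le j$, and $u_{j+1}=x_{j+1}-b_j$. Say that a closed point \emph{belongs} to the string if all these functions vanish there. By \eqref{chart} they then generate the maximal ideal of its local ring $\mathcal O$.

Every singular point belongs to a maximal string. Indeed, let $c_l$ be the value of $x_l$ at the point. Let $j$ be the least index in $[0,n-1]$ with $c_j\ne a_{j+1}$, or $n$ if there is none. Let $i$ be the largest index in $[2,j+1]$ with $c_i\ne b_{i-1}$, or $1$ if there is none. If $i=j+1$, the point is smooth by \eqref{chart}. Otherwise it belongs to the maximal string $(c_i,\dots,c_j)$.

Fix a maximal string, with determinant $\Delta$. Define Laurent monomials $u'_l$ in $u_{i-1},u_i$ by $u'_{i-1}=u_{i-1}$, $u'_i=u_i$ and $u'_{l-1}u'_{l+1}=(u'_l)^{w_l}$. As in the proof of Lemma~\ref{adm}, consecutive exponent vectors have determinant $1$. The exponent of $u_i$ is positive in $u'_i,\dots,u'_j$, and equals $\Delta$ in $u'_{j+1}$. At a point belonging to the string, $u'_l/u_l\in\mathcal O^*$ for all $l$, by induction. If $\Delta=0$, then $u'_{j+1}=1/u_{i-1}$, so there is no such point.

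Suppose that $\Delta>0$. The monomial valuation with $v(u_{i-1})=1$ and $v(u_i)$ large satisfies $v(u_l)=v(u'_l)>0$ for all $l$. By \eqref{chart} it has a center on $\Spec R$, which is a point belonging to the string. The ring $\bk[u'_{i-1},\dots,u'_{j+1}]$ defines a normal toric surface, for a cone whose primitive generators have determinant $\Delta$. Its completion at the vertex is a two-dimensional domain. At any point belonging to the string this completion surjects onto $\widehat{\mathcal O}$, so the two are isomorphic. Hence the point is smooth if and only if $\Delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
By Theorem~\ref{trivial}, it suffices to find four generators. Write $R$ as the algebra of an admissible chain; we may assume that $n\ge1$. Put $x=x_0-a_1$ and $t=x_1$, so that $R[1/x]=\bk[x^{\pm1},t]$. We first show that
\begin{equation}\label{fiber}
R/xR\cong\bk[Z,U]/(Q(Z))\quad\text{for some nonzero }Q\in\bk[Z].
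\end{equation}
Consider the ideals
\[
\pgoth=(x_0-a_1,\ \dots,\ x_{j-1}-a_j,\ \pi(x_j))\qquad(1\le j\le n),
\]
where $\pi$ is a monic irreducible factor of $P_j$, different from $Z-a_{j+1}$ if $j<n$. They are pairwise comaximal, and by \eqref{rec} every prime containing $x$ contains one of them. Put $E=\bk[Z]/(\pi)$. By Lemma~\ref{adm}(b), $R/\pgoth$ is generated by $x_j$ and $x_{j+1}$, so it is a quotient of $E[U]$. Comparing dimensions, each minimal prime of $xR$ is one of the ideals $\pgoth$ and satisfies $R/\pgoth\cong E[U]$. Since $R$ is regular, these primes are invertible and $R/xR$ is a product of rings $R/\pgoth^r$.

Each $\pi$ is separable. Otherwise a root of $\pi$ would lie outside $\bk$ and form by itself a maximal string of determinant $\ge2$. So $E[U]$ is smooth over $\bk$, and $R/\pgoth^r\to E[U]$ has a section. The invertible $E[U]$-module $\pgoth/\pgoth^2$ is free. Consequently
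\[
R/\pgoth^r\cong E[U,V]/(V^r)\cong\bk[Z,U]/(\pi^r).
\]
As $\bk$ is infinite, we can translate $Z$ in each factor to make the polynomials $\pi$ pairwise coprime. This proves \eqref{fiber}.

Let $u\in R$ lift $U$, and let $A\subseteq R$ be the normalization of $\bk[x,t,u]$. We have $A[1/x]=R[1/x]$, and $R/x^2R$ is finite over $\bk[u]$. So $\Spec R\to\Spec A$ is birational and quasi-finite, hence an open immersion by Zariski's Main Theorem. Over $\Spec A/x^2A$ it is also finite. Therefore
\[
A/x^2A=R/x^2R\times C,
\]
and $\Spec C$ is, as a set, the complement of $\Spec R$ in $\Spec A$.

Let $h\in A$ lift $(0,1)$. Then $h/x\in xR$. A prime of $A[h/x]$ that contains $x$ also contains $h$, so it does not lie over $\Spec C$. Hence $\Spec A[h/x]\to\Spec A$ factors through $\Spec R$, and $R=A[h/x]$.

Choose $z\in A$ whose image in $R/xR$ is $Z$, and put
\[
R_0=\bk[x,\ t,\ u,\ z+h/x].
\]
Then $R=A[z+h/x]$ is a finite $R_0$-module. Let $M=R/R_0$. By \eqref{fiber} we have $M=xM$. Since $R_0[1/x]=R[1/x]$, a power of $x$ kills $M$. So $M=0$.
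\end{proof}

\begin{example}
Over $\bk=\mathbb F_q$ the number of generators is unbounded. Take $a_i=1$, $b_i=0$ and $P_i=Z(Z-1)\pi(Z)$ for $1\le i\le n$, with $\pi$ an irreducible quadratic. Strings with one term have determinant $0$ or $1$. All others are of the form $(1,0)$ and have determinant $0$. So the chain is admissible and its algebra is smooth.

Let $c\in\mathbb F_{q^2}$ be a root of $\pi$. By the proof of Proposition~\ref{smooth}, for each $j$ there is a point with $(x_{j-1},x_j,x_{j+1})=(1,c,0)$. It is defined over $\mathbb F_{q^2}$ by Lemma~\ref{adm}(b), and \eqref{rec} shows that $x_l=1$ there for all $l<j$. These $n$ points are distinct. So if the algebra has $r$ generators, then $q^{2r}\ge n$.
\end{example}

\section{Localizations}

Daigle \cite[\S4]{Da} proved the next theorem for localizations of smooth, geometrically integral affine algebras in characteristic zero. The reduction in the complete intersection case follows his argument.

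\begin{theorem}\label{loc}
Let $R$ be a domain such that $K=\ML(R)$ is a field and $\trdeg_KR=2$. Assume that $R$ is either a UFD, or a localization of a domain that is a complete intersection over some field $\bk$. Then $R\in\Dan(K)$.
\end{theorem}

\begin{proof}
If $R$ is a UFD, it is normal, hence affine over $K$ by Theorem~\ref{main}(a). Its canonical class is zero, so Theorem~\ref{trivial} applies.

Let $R=S^{-1}B$, where $B=\bk[X_1,\dots,X_{p+q}]/(G_1,\dots,G_p)$ has dimension $q$. Units lie in $K$, so $\bk\cup S\subseteq K$ and hence $K=\Frac(K\cap B)$. Choose a transcendence basis $f_1,\dots,f_{q-2}\in B$ of $K/\bk$, and put $K_0=\bk(f_1,\dots,f_{q-2})$. The extension $K/K_0$ is finite, because $K\subseteq\Frac B$. Each element of $S$ is algebraic over $K_0$, hence invertible in $K_0[B]$. So $R=K_0[B]$. If $F_i\in\bk[X_1,\dots,X_{p+q}]$ lifts $f_i$, then
\[
R\cong K_0[X_1,\dots,X_{p+q}]/(G_1,\dots,G_p,\ F_1-f_1,\dots,F_{q-2}-f_{q-2}),
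\]
which is a complete intersection over $K_0$.

Take a Noether normalization $A=K[z_1,z_2]\subseteq R$ and put $A_0=K_0[z_1,z_2]$. Since $\Hom_{A_0}(A,A_0)\cong A$, we obtain
\[
\Hom_A(R,A)\cong\Hom_{A_0}(R,A_0)\cong R .
\]
Now apply Theorem~\ref{trivial} over $K$.
\end{proof}

\begin{corollary}
Let $A_1,A_2$ be the rings of invariants of two exponential maps on a domain $B$. Put $A=A_1\cap A_2$ and $K=\Frac A$, and suppose that $\trdeg_AB=2$.
\begin{enumerate}
\item[(a)] If $B$ is normal, then $K\otimes_AB$ is the algebra of an admissible chain over $K$.
\item[(b)] If $B$ is a UFD or a complete intersection over a field, then $K\otimes_AB\in\Dan(K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both exponential maps extend to $K\otimes_AB$. A fraction $b/a$, with $b\in B$ and $0\ne a\in A$, is fixed by both if and only if $b\in A$. So $\ML(K\otimes_AB)=K$, and Theorems \ref{main} and \ref{loc} apply.
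\end{proof}

\end{document}
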